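\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath,amsfonts}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\AG}{\mathfrak{A}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{notation}{Notation}

\title{Frobenius traces of cubic threefolds over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

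\begin{document}

\begin{abstract}
A smooth cubic threefold over a finite field $\F_q$ has $1+q+q^2+q^3-qa$ points, where $a$ is an integer and $|a|\le 10\sqrt q$. We ask which integers $a$ occur. In characteristic at least $5$ we prove that for large $q$ every integer with $|a|\le(10-\eps)\sqrt q$ satisfying an explicit condition modulo $12$ occurs, and that only $O(q^{1/4+\eps})$ integers satisfying this condition are missed in the whole interval. For every such field, the maximum of $|a|$ is at least $10\sqrt q-196$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\Pro^4$ be a smooth cubic threefold over a finite field $\F_q$. By a theorem of Bombieri and Swinnerton-Dyer \cite{BSD} (see also \cite{DLR}) one has
\begin{equation}\label{weil}
\#X(\F_q)=1+q+q^2+q^3-q\,a(X),\qquad a(X)\in\Z,\qquad |a(X)|\le 10\sqrt q.
\end{equation}
We call $a(X)$ \emph{the trace} of $X$, and denote by $T_q$ the set of traces of all smooth cubic threefolds over $\F_q$.

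The traces of plane cubic curves are known from the work of Deuring \cite{Deu} and Waterhouse \cite{Wa}. Serre \cite[Section 2.3.3]{Se} asked for the possible numbers of points on a cubic surface. His question was answered by Swinnerton-Dyer \cite{SD} and by Banwait, Fit\'e and Loughran \cite{BFL}, and the possible zeta functions of cubic surfaces are now known as well (see \cite{RT}, \cite{LT}). For surfaces there are finitely many candidates, and all of them occur for large $q$. For threefolds the number of candidates grows with $q$. Deligne's equidistribution theorem (see \cite{KS}) shows that the set $T_q/\sqrt q$ becomes dense in $[-10,10]$, but does not tell whether a given integer is a trace. The zeta functions of the Fermat cubic, of the Klein cubic and of some other threefolds are computed by Debarre, Laface and Roulleau in \cite{DLR}.

In this paper we construct cubic threefolds with a prescribed trace throughout the interval \eqref{weil}. We say that an integer $a$ is \emph{admissible} if
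$$
a\not\equiv q-1\pmod 4\qquad\text{and}\qquad a\equiv\pm(q+1)\pmod 3.
$$
Thus one half of all integers are admissible if $q\equiv1\pmod 3$, and one quarter if $q\equiv2\pmod 3$. Our main result is as follows.

\begin{theorem}\label{MAIN}
Let $q$ be a power of a prime $p\ge5$, and let $\eps>0$.
\begin{enumerate}
\item If $a$ is admissible and $|a|\le10\sqrt q-190$, then $a\in T_q$ or $-a\in T_q$. In particular, there is a smooth cubic threefold $X$ over $\F_q$ with $|a(X)|\ge10\sqrt q-196$.
\item For $q\ge q_0(\eps)$ the set $T_q$ contains every admissible $a$ with $|a|\le(10-\eps)\sqrt q$, and every $a\not\equiv q-1\pmod4$ with $|a|\le(6-\eps)\sqrt q$.
\item The number of admissible integers $a\notin T_q$ with $|a|\le10\sqrt q$ is $O_\eps(q^{1/4+\eps})$.
\item Both $\max T_q$ and $-\min T_q$ are equal to $10\sqrt q-O_\eps(q^{1/6+\eps})$.
\end{enumerate}
\end{theorem}

Assertion (1) is proved in Section 4, and the other three in Section 6.

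We work with cubic threefolds on which the tetrahedral group $\AG_4$ acts. Over $\CC$ their intermediate Jacobians form a special subvariety of dimension $2$ in the moduli space of abelian fivefolds, as was shown by Hartlieb \cite{Ha}; the subfamily with an action of $\AG_5$ was studied earlier in \cite{Ro} and \cite{vGY}. We do not use these results, but they explain why two elliptic curves $A$ and $B$ can be prescribed independently. Over a finite field we obtain a threefold with trace $\pm\bigl(3a(A)+2a(B)\bigr)$, where $a(A)$ and $a(B)$ are the traces of the curves.

The main difficulty is the sign. A cubic threefold has no automorphism acting by $-1$ on its third cohomology, so the sign cannot be changed by a twist. For plane quartics the same phenomenon is known as Serre's obstruction, and assertion (1) is an analogue of the theorem of Lauter and Serre \cite{La} on curves of genus $3$. We compute the sign explicitly, as Howe, Lepr\'evost and Poonen \cite{HLP} did for a family of quartics. It is the quadratic character of the difference of two numbers, one attached to $A$ and the other to $B$. We then show that it takes both values when $A$ and $B$ run through suitable isogeny classes.

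The answer we obtain is not complete. The congruence conditions come from our family of threefolds, and we do not know whether they can be removed. We also do not know whether the error term in (4) can be replaced by a constant. The constants in (2)--(4) are not effective, since we use Siegel's bound for class numbers.

The paper is organized in the following way.

In Section 2 we count points on cubic threefolds with an action of the Klein four-group.

In Section 3 we pass to the tetrahedral group, find the two elliptic curves and the sign, and compute the trace of the twist by an involution.

In Section 4 we apply the Deuring theorem to show that these elliptic curves can have prescribed traces, and deduce Theorem \ref{MAIN}(1).

In Section 5 we collect estimates for character sums and find unusually large isogeny classes.

In Section 6 we use these estimates to choose the sign, and finish the proof of Theorem~\ref{MAIN}.

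\begin{notation}
Throughout the paper $k=\F_q$ has characteristic $p\ge5$, and $\chi$ is the quadratic character of $k$, with $\chi(0)=0$. For $x,y\in k^\times$ we write $x\sim y$ if $x/y$ is a square. The trace of a smooth projective curve $C$ over $k$ is $a(C)=q+1-\#C(k)$. If $C$ is given by $w^2=F(s,t)$, where $F$ is a binary form of even degree without multiple roots, then
\begin{equation}\label{curve}
a(C)=-\sum_{(s:t)\in\Pro^1(k)}\chi\bigl(F(s,t)\bigr).
\end{equation}
We denote by $h(d)$ the class number of the quadratic order of discriminant $d<0$.
\end{notation}

\section{Cubic threefolds with an action of the Klein group}

Let $r_1,r_2,r_3$ be pairwise non-proportional linear forms in $s,t$ over $k$. Let $f$ and $g$ be cubic forms in $s,t$ such that
$$
g-f=r_1r_2r_3
$$
and $fg$ has six distinct roots. Then each form $r_if$ has four distinct roots. Consider the cubic threefold $X\subset\Pro^4_k$ given by the equation
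\begin{equation}\label{cubic}
r_1x_1^2+r_2x_2^2+r_3x_3^2-2x_1x_2x_3=g(s,t).
\end{equation}
The Klein group acts on $X$ by changing the signs of two of the variables $x_i$. Denote by $E_i$ the curve $w^2=r_if$ of genus $1$, and by $C$ the curve $w^2=fg$ of genus $2$.

\begin{lemma}\label{smooth}
The threefold $X$ is smooth.
\end{lemma}

\begin{proof}
At a singular point over $\overline k$ one has
$$
r_ix_i=x_jx_l\quad\text{for }\{i,j,l\}=\{1,2,3\},\qquad \sum x_i^2\,dr_i=dg.
$$
If all $x_i$ vanish, then $(s,t)\ne0$ and $dg=0$, so $g$ has a multiple root.

Suppose that exactly one of them, say $x_1$, is non-zero. Then $r_1=0$, and $g=0$ by \eqref{cubic}. Hence $f=0$, and $(s,t)=0$. This gives $x_1^2\,dr_1=dg=0$, which is impossible.

If two of the $x_i$ are non-zero, then so is the third, and $r_jr_l=x_i^2\neq 0$. Therefore $(s,t)\ne0$ and $dg=d(r_1r_2r_3)$. Thus $df=0$, and $f$ has a multiple root.
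\end{proof}

\begin{proposition}\label{count}
One has $a(X)=a(E_1)+a(E_2)+a(E_3)+a(C)$.
\end{proposition}

\begin{proof}
For $(s,t)\in k^2$ let $N(s,t)$ be the number of solutions $(x_1,x_2,x_3)\in k^3$ of \eqref{cubic}. Equations of this kind were treated by Carlitz \cite{Ca}; we give the short computation.

Assume that $r_1r_2\ne0$ at $(s,t)$. Fix $x_3$, and put $\delta=x_3^2-r_1r_2$ and $c=g-r_3x_3^2$. The equation $r_1x_1^2-2x_3x_1x_2+r_2x_2^2=c$ has
$$
\begin{cases}
q-\chi(\delta)&\text{solutions if }\delta\ne0,\ c\ne0;\\
q-\chi(\delta)+q\chi(\delta)&\text{solutions if }\delta\ne0,\ c=0;\\
q+q\chi(r_1c)&\text{solutions if }\delta=0.
\end{cases}
$$
We have $\sum_{x_3}\chi(\delta)=-1$ and $c+r_3\delta=f$. There are $1+\chi(r_1r_2)$ values of $x_3$ with $\delta=0$. If $r_3\ne0$, then there are $1+\chi(r_3g)$ values with $c=0$, and we obtain
\begin{equation}\label{fibre}
N(s,t)=q^2+1+q\bigl(\chi(r_1f)+\chi(r_2f)+\chi(r_3f)+\chi(fg)\bigr).
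\end{equation}
If $r_3=0$, then $c=g=f\ne0$, and $N(s,t)=q^2+1+q\bigl(\chi(r_1f)+\chi(r_2f)\bigr)$. This is less than the right-hand side of \eqref{fibre} by $q$. By symmetry the same holds at each of the $3(q-1)$ non-zero points where $r_1r_2r_3$ vanishes. Finally, $N(0,0)=3q^2-3q+1$.

Put $a=a(E_1)+a(E_2)+a(E_3)+a(C)$. By \eqref{curve} the number of points on the affine cone over $X$ is
$$
(q^2-1)(q^2+1)-q(q-1)a-3q(q-1)+3q^2-3q+1=q^4-q(q-1)a.
$$
Hence $\#X(k)=1+q+q^2+q^3-qa$.
\end{proof}

\section{Tetrahedral cubic threefolds}

\subsection{A pencil of binary cubics}
Let $K=k[\theta]/(\theta^2+3)$. This is an \'etale algebra of degree $2$; we denote its conjugation by a bar. Identify $k^2$ with $K$ by $(s,t)\mapsto\zeta=s+\theta t$, so that $K^\times$ acts on $k^2$ by multiplication. We have $\zeta^3=P+3\theta Q$, where
$$
P=s^3-9st^2,\qquad Q=t(s^2-t^2).
$$
For $\alpha\in K$ put
$$
F_\alpha=\frac{\alpha\zeta^3-\overline\alpha\,\overline\zeta^{\,3}}{6\theta}.
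$$
The map $\alpha\mapsto F_\alpha$ is a $k$-linear isomorphism of $K$ onto the span of $P$ and $Q$. One has $F_\alpha\circ\gamma=F_{\alpha\gamma^3}$ for $\gamma\in K^\times$, and
$$
F_{u+3\theta}=P_u,\qquad\text{where } P_u=P+uQ,\quad u\in k.
$$
In particular, the forms $F_\alpha$ are invariant under multiplication by $(-1+\theta)/2$. This is the transformation of order $3$
$$
\sigma(s,t)=\Bigl(\frac{-s-3t}2,\frac{s-t}2\Bigr).
$$
It cyclically permutes the linear forms
\begin{equation}\label{forms}
r_1=-2t,\qquad r_2=t+s,\qquad r_3=t-s,
\end{equation}
whose product is $2Q$. The involution $\iota(s,t)=(-s,t)$ satisfies $\iota\sigma\iota=\sigma^{-1}$ and $P_u\circ\iota=-P_{-u}$.

Assume that $u^2+27\ne0$, that is, $u+3\theta\in K^\times$. Then $P_u$ has three distinct roots in $\Pro^1(\overline k)$, which form an orbit of $\sigma$. The Frobenius automorphism commutes with $\sigma$, so it acts on these roots as $\sigma^{\kappa(u)}$ for a unique $\kappa(u)\in\{0,1,-1\}$. Applying $\iota$ we see that $\kappa(-u)=-\kappa(u)$.

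\begin{lemma}\label{kappa}
Let $u,m\in k$ and $(u^2+27)(m^2+27)\ne0$. Then $\kappa(u)=\kappa(m)$ if and only if $u+3\theta=e\gamma^3(m+3\theta)$ for some $e\in k^\times$ and $\gamma\in K^\times$.
\end{lemma}

\begin{proof}
The second condition means that some $\gamma\in K^\times$ maps the roots of $P_u$ to the roots of $P_m$. It implies the first one, since $\gamma$ commutes with $\sigma$ and with Frobenius.

Conversely, assume that $\kappa(u)=\kappa(m)$. The centralizer of $\sigma$ in $\PGL_2(\overline k)$ acts simply transitively on the complement to the two fixed points of $\sigma$. Let $\gamma$ be its element taking a chosen root $z$ of $P_u$ to a chosen root $z'$ of $P_m$. Both $\gamma$ and its Frobenius conjugate take $\sigma^{\kappa(u)}z$ to $\sigma^{\kappa(m)}z'$. Hence $\gamma$ is defined over $k$. A matrix over $k$ representing $\gamma$ preserves both eigenspaces of $\sigma$, so it is multiplication by an element of $K^\times$.
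\end{proof}

\subsection{Two families of elliptic curves}
For $u,m\in k$ with $u^2+27\ne0$ and $m(m^2+27)\ne0$ consider the curves
\begin{align*}
A_u\colon&\quad (u^2+27)\,y^2=x^3+ux^2-9x-u,\\
B_m\colon&\quad 2m(m^2+27)\,y^2=x(x-9)^2-m^2(x-1)^2.
\end{align*}
The cubics on the right have discriminants $4(u^2+27)^2$ and $256m^2(m^2+27)^2$, so these curves are elliptic. Note that the first cubic is $P_u(x,1)$. Put
$$
\varphi(m)=\frac{m^2-27}{2m}.
$$

\begin{lemma}\label{genus2}
The curve $C_m$ given by $w^2=P_mP_{-m}$ has trace $2\chi\bigl(2m(m^2+27)\bigr)a(B_m)$.
\end{lemma}

\begin{proof}
The forms $P$ and $Q$ have no common root, so $C_m$ is a smooth curve of genus $2$. The transformations $\sigma$ and $\iota$, acting trivially on $w$, generate a group $\SG_3$ of $k$-automorphisms of $C_m$. The map $(P_m:P_{-m}:w)$ identifies $C_m/\langle\sigma\rangle$ with a conic. Hence $\sigma$ has no invariants in the first $\ell$-adic cohomology group of $C_m\otimes\overline k$. This group is therefore isomorphic to $V\otimes W$, where $V$ is the irreducible representation of $\SG_3$ of dimension $2$, and Frobenius acts only on $W$. Since $\dim V^\iota=1$, we get $a(C_m)=2a(C_m/\langle\iota\rangle)$. In the coordinates $x=s^2/t^2$ and $y=w/t^3$ the last quotient is the curve $y^2=x(x-9)^2-m^2(x-1)^2$.
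\end{proof}

\subsection{The construction}
The second threefold in the next proposition is the twist of the first one by an involution. Twists of cubic surfaces by involutions, combined with the Deuring theorem, were used in \cite{RT} to obtain prescribed Frobenius actions.

\begin{proposition}\label{construction}
Let $u,m\in k$ satisfy $m(m^2+27)(u^2+27)\ne0$. Assume that $\kappa(u)=\kappa(m)$ and $u\ne\varphi(m)$. Then for each $\lambda\in\{3,-1\}$ there exists a smooth cubic threefold over $k$ with trace
$$
\chi\bigl(u-\varphi(m)\bigr)\bigl(\lambda\, a(A_u)+2a(B_m)\bigr).
$$
\end{proposition}

\begin{proof}
Write $n=\varphi(m)$, and put
$$
v=\frac{un+27}{n-u}=u+\frac{u^2+27}{n-u},\qquad c=\frac2{v-u},\qquad f=cP_u,\qquad g=cP_v.
$$
We have $(n-u)(v+3\theta)=(u+3\theta)(n-3\theta)$ and $2m(n-3\theta)=(m-3\theta)^2$. Therefore
\begin{equation}\label{vformula}
v+3\theta=\frac{m^2+27}{2m(n-u)}\cdot\frac{u+3\theta}{m+3\theta}\cdot(m-3\theta).
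\end{equation}
In particular, $v+3\theta\in K^\times$. As $v\ne u$, the form $fg$ has six distinct roots. Moreover, $g-f=2Q$ is the product of the forms \eqref{forms}. By Lemma \ref{smooth} equation \eqref{cubic} defines a smooth threefold $X$. The transformation $\sigma$, together with a cyclic permutation of the $x_i$, extends the Klein group to a group $\AG_4$ acting on $X$.

The curves $E_1$, $E_2$ and $E_3$ are isomorphic by means of $\sigma$. The first one is $w^2=-2c\,tP_u$, and $-2c\sim(u-n)(u^2+27)$. Thus $a(E_i)=\chi(u-n)a(A_u)$.

By Lemma \ref{kappa} we can write $u+3\theta=e\gamma^3(m+3\theta)$. Then \eqref{vformula} gives $v+3\theta=e'\gamma^3(m-3\theta)$, where $e'\in k^\times$ and $ee'\sim2m(m^2+27)(n-u)$. Since $F_{m-3\theta}=-P_{-m}$, we obtain
$$
fg=-c^2ee'\,(P_mP_{-m})\circ\gamma.
$$
By Lemma \ref{genus2} it follows that $a(C)=2\chi(u-n)a(B_m)$. Now Proposition \ref{count} gives the assertion for $\lambda=3$.

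Choose a non-square $\nu\in k$, and replace $r_1,r_2,r_3$ by $\nu r_1,\nu r_2,\nu^{-2}r_3$. The new threefold is the twist of $X$ by the involution changing the signs of $x_1$ and $x_2$. The traces of $E_1$ and $E_2$ change sign, and those of $E_3$ and $C$ are preserved. This gives the assertion for $\lambda=-1$.
\end{proof}

\begin{example}
Let $q=5$ and $u=m=1$. Then $a(A_1)=a(B_1)=-3$ and $\varphi(1)=2$. We obtain the threefold
$$
-2tx_1^2+(t+s)x_2^2+(t-s)x_3^2-2x_1x_2x_3+s^3-s^2t+st^2+t^3=0.
$$
Its trace is $-15$, so it has $231$ points over $\F_5$.
\end{example}

\section{Elliptic curves and cubic threefolds}

\subsection{}
We first describe the elliptic curves that appear in the families $A_u$ and $B_m$. Denote by $c_4$, $c_6$ and $\Delta$ the usual invariants of a Weierstrass equation, so that $j=c_4^3/\Delta=1728+c_6^2/\Delta$. Recall that an elliptic curve with $j\ne0,1728$ is determined up to $k$-isomorphism by $j$ and by the class of $c_4c_6$ modulo squares. The quadratic twist by $\nu$ multiplies $c_4$, $c_6$ and $\Delta$ by $\nu^2$, $\nu^3$ and $\nu^6$.

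\begin{lemma}\label{param}
Let $E$ be an elliptic curve over $k$ with $j\ne0,1728$ and $\Delta\in4(k^\times)^4$. Then $E\cong A_u$ for some $u$. If in addition $a(E)\equiv\pm(q+1)\pmod3$, then for every such $u$ there exists $m$ with $E\cong B_m$ and $\kappa(m)=\kappa(u)$.
\end{lemma}

\begin{proof}
The curve $y^2=P_u(x,1)$ has $c_4=16(u^2+27)$ and $c_6=-64u(u^2+27)$. Hence $j(A_u)=64(u^2+27)$, and for $u\neq0$ the curve $A_u$ has $c_4c_6\sim-u(u^2+27)$. Write the discriminant of $E$ as $64\delta^4$ and put $u=-c_6(E)/(64\delta^2)$. Then $j(E)=1728+64u^2$. Moreover, $c_6(E)\sim-u$ and $c_4(E)\sim j(E)\Delta\sim u^2+27$. Thus $E\cong A_u$.

Assume that $a(E)\equiv\pm(q+1)\pmod3$. Then $E$ or its quadratic twist has a $k$-point of order $3$, and can be given by $y^2+\alpha xy+\beta y=x^3$. For $\tau=\alpha^3/\beta-27\in k^\times$ one has
$$
j(E)=\frac{(\tau+27)(\tau+3)^3}{\tau}=1728+\frac{(\tau^2+18\tau-27)^2}{\tau}.
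$$
Let $E\cong A_u$, so that $u\neq0$. The element $m=-(\tau^2+18\tau-27)/(8u)$ satisfies $m^2=\tau$, and $\tau\ne0,-3,-27$.

The curve $y^2=x(x-9)^2-\tau(x-1)^2$ has
$$
c_4=16(\tau+27)(\tau+3),\qquad c_6=64(\tau+27)(\tau^2+18\tau-27).
$$
Hence $j(B_m)=j(E)$. Since $u^2+27\sim j(E)\sim(\tau+27)(\tau+3)$, for $B_m$ we get
$$
c_4c_6\sim2m(\tau+27)(\tau+3)(\tau^2+18\tau-27)\sim-u(u^2+27).
$$
Thus $B_m\cong A_u$. Finally,
$$
u+3\theta=-\frac{m^4+18m^2-24\theta m-27}{8m}=-\frac{(m-\theta)^3(m+3\theta)}{8m},
$$
and $\kappa(u)=\kappa(m)$ by Lemma \ref{kappa}.
\end{proof}

\begin{lemma}\label{mod4}
The trace $a(A_u)$ is even if and only if $\kappa(u)=0$. If $\kappa(u)\ne0$, then
$$
a(A_u)\equiv-q\,\chi\bigl(2\kappa(u)\bigr)\pmod4.
$$
\end{lemma}

\begin{proof}
The trace is even if and only if there is a $k$-point of order $2$, that is, if and only if $G(x)=P_u(x,1)$ has a root in $k$. This gives the first assertion.

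Assume that $\kappa(u)=\pm1$, and let $z$ run through the roots of $G$. One has $z-\sigma z=(z^2+3)/(z-1)$. Further, $\prod(z^2+3)=G(\theta)G(-\theta)=16(u^2+27)$ and $\prod(z-1)=-G(1)=8$. Therefore
$$
\prod_{x\in k}G(x)=\prod_z(z-z^q)=\kappa(u)\prod_z(z-\sigma z)=2\kappa(u)(u^2+27).
$$
The sum of $q$ numbers equal to $\pm1$ is congruent modulo $4$ to $q$ times their product. It remains to apply this to $a(A_u)=-\chi(u^2+27)\sum_{x\in k}\chi(G(x))$.
\end{proof}

\subsection{}
We need the following form of the Deuring theorem (see \cite{Deu} and \cite[Section 4]{Wa}).

\begin{theorem}[Deuring]\label{Deuring}
Let $b$ be an integer prime to $p$ with $b^2<4q$, and let $\pi$ be a root of $x^2-bx+q$. Let $\mathcal O\subset\Q(\pi)$ be an order of discriminant $d$ containing $\pi$. Then there are exactly $h(d)$ isomorphism classes of elliptic curves over $k$ with trace $b$ and endomorphism ring $\mathcal O$.
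\end{theorem}

\begin{definition}
If $q\equiv3\pmod4$, we call an integer $b$ \emph{good} if $b\not\equiv2\pmod4$. If $q\equiv1\pmod4$, we call $b$ \emph{good} if $b\equiv-\chi(2)\pmod4$ or $b\equiv6\pmod8$.
\end{definition}

This property depends only on the class of $b$ modulo $8$, and $b$ is good if and only if $5b$ is good. If $b\not\equiv q-1\pmod4$, then $b$ or $-b$ is good. An even good integer is congruent to $q+1$ modulo $4$.

Let $b$ be good and $b^2<4q$. If $b$ is odd, put $d(b)=b^2-4q$, and define $\kappa_b=\pm1$ by $\kappa_b\equiv\chi(2)b\pmod4$. If $b$ is even, put $d(b)=(b^2-4q)/4$ and $\kappa_b=0$. Then $d(b)$ is the discriminant of the order $\Z[\pi]$ in the first case, and of the order $\Z[(\pi-1)/2]$ in the second. Put
\begin{align*}
U(b)&=\{u\in k:\ u^2+27\ne0,\ a(A_u)=b,\ \kappa(u)=\kappa_b\},\\
M(b)&=\{m\in k:\ m(m^2+27)\ne0,\ a(B_m)=b,\ \kappa(m)=\kappa_b\}.
\end{align*}

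\begin{proposition}\label{many}
Let $b$ be a good integer prime to $p$ such that $b^2<4q$ and $d(b)<-4$. Then $\#U(b)\ge h(d(b))$. If $b\equiv\pm(q+1)\pmod3$, then also $\#M(b)\ge h(d(b))$.
\end{proposition}

\begin{proof}
Let $E$ be one of the $h(d(b))$ curves with trace $b$ and endomorphism ring of discriminant $d(b)$. It is ordinary, so all its endomorphisms are defined over $k$, and $j(E)\ne0,1728$. By Lemma \ref{param} it is enough to show that $E\cong A_u$ with $\kappa(u)=\kappa_b$. The curve $E$ has no $k$-points of order $2$ if $b$ is odd, and three such points if $b$ is even. In both cases $\Delta$ is a square.

Assume that $q\equiv3\pmod4$. Then every non-zero square belongs to $4(k^\times)^4$. Hence $E\cong A_u$, and $\kappa(u)=\kappa_b$ by Lemma \ref{mod4}.

Assume that $q\equiv1\pmod4$ and $b$ is odd. Either $E$ or its quadratic twist has discriminant in $4(k^\times)^4$, and is isomorphic to some $A_u$. By Lemma \ref{mod4} one has $a(A_u)\equiv-\chi(2)\equiv b\pmod4$, so this curve is $E$. Since $-1$ is a square, $A_{-u}\cong A_u$. Changing the sign of $u$ if necessary, we get $\kappa(u)=\kappa_b$.

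Assume that $q\equiv1\pmod4$ and $b\equiv6\pmod8$. Write $E$ as $y^2=(x-e_1)(x-e_2)(x-e_3)$, and let $D$ be the product of the three differences $e_i-e_j$, $i<j$. Then $\Delta=16D^2$, and we have to check that $\chi(D)=\chi(2)$. Recall that the point $(e_i,0)$ lies in $2E(k)$ if and only if both differences involving $e_i$ are squares. If all three differences had the same character, then all points of order $4$ would be rational on $E$ or on its twist. Then $(\pi-1)/4$ or $(\pi+1)/4$ would be an endomorphism of $E$, contrary to the choice of $E$. Thus there are two possibilities.

If exactly two of the differences are squares, then $\chi(D)=-1$ and $\#E(k)\equiv0\pmod8$. If exactly one is a square, then $\chi(D)=1$ and $\#E(k)\equiv4\pmod8$. But $\#E(k)=q+1-b\equiv q-5\pmod 8$. So $\chi(D)=-1$ if and only if $q\equiv5\pmod8$, that is, $\chi(D)=\chi(2)$. Hence $E\cong A_u$, and $\kappa(u)=0$ by Lemma \ref{mod4}.
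\end{proof}

\subsection{}
Let $\lambda\in\{3,-1\}$. We say that a pair of good integers $(a_1,a_2)$ is a \emph{$\lambda$-decomposition} of an integer $a$ if
$$
a=\lambda a_1+2a_2,\qquad a_1\equiv a_2\!\!\pmod8,\qquad a_2\equiv\pm(q+1)\!\!\pmod3,\qquad p\nmid a_1a_2.
$$
If $a_1^2,a_2^2<4q$, then $\kappa_{a_1}=\kappa_{a_2}$, and Proposition \ref{construction} has the following consequence.

\begin{corollary}\label{sign}
Let $(a_1,a_2)$ be a $\lambda$-decomposition of $a$ with $a_1^2,a_2^2<4q$. If $u\in U(a_1)$, $m\in M(a_2)$ and $u\ne\varphi(m)$, then $\chi\bigl(u-\varphi(m)\bigr)a\in T_q$.
\end{corollary}

\begin{lemma}\label{decomp}
Let $a$ be a good integer. If $\lambda=3$, assume that $a$ is admissible and put $N=16$; if $\lambda=-1$, put $N=48$. Then there exists a class modulo $N$ consisting of good integers such that for each $a_1$ in this class with $p\nmid a_1(a-\lambda a_1)$ the pair $\bigl(a_1,(a-\lambda a_1)/2\bigr)$ is a $\lambda$-decomposition of $a$.
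\end{lemma}

\begin{proof}
Put $r=(\lambda+2)a$. This integer is good, and $(\lambda+2)r\equiv a\pmod8$. If $a_1\equiv r\pmod8$, then $a_2=(a-\lambda a_1)/2$ is an integer congruent to $r$ modulo $4$. For one of the two possible classes of $a_1$ modulo $16$ it is congruent to $r$ modulo $8$. For $\lambda=3$ one has $a_2\equiv-a\equiv\pm(q+1)\pmod3$. For $\lambda=-1$ we obtain $a_2\equiv q+1\pmod 3$ by fixing $a_1$ modulo $3$.
\end{proof}

Since $p\ge5$, among any three consecutive integers in the class given by Lemma \ref{decomp} at least one satisfies $p\nmid a_1(a-\lambda a_1)$.

\begin{proof}[Proof of Theorem \ref{MAIN}(1)]
Let $a$ be admissible and $|a|\le10\sqrt q-190$. Then $\sqrt q\ge19$. Changing the sign, we may assume that $a$ is good. By Lemma \ref{decomp} there is a $3$-decomposition of $a$ with $|a_1-a/5|\le24$, and then $|a_2-a/5|\le36$. Thus $|a_1|\le2\sqrt q-14$ and $|a_2|\le2\sqrt q-2$. It follows that $d(a_1)\le-217$ and $d(a_2)\le-37$.

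An imaginary quadratic order of class number one has discriminant at least $-163$ (see \cite[Theorem 7.30]{Cox}). By Proposition \ref{many} the set $M(a_2)$ contains an element $m$, and the set $U(a_1)$ contains at least two elements. One of them differs from $\varphi(m)$, and Corollary \ref{sign} applies.

The last assertion is trivial if $10\sqrt q\le196$. Otherwise it follows from the first one, because among any six consecutive integers there is an admissible one.
\end{proof}

\section{Character sums and class numbers}

\subsection{}
The next two lemmas are classical. The second one follows from the moment estimate of Davenport and Erd\H{o}s \cite{DE}.

\begin{lemma}\label{bilinear}
For any functions $\alpha,\beta\colon k\to\CC$ one has
$$
\Bigl|\sum_{u,n\in k}\alpha(u)\beta(n)\chi(u-n)\Bigr|^2\le q\sum_u|\alpha(u)|^2\sum_n|\beta(n)|^2.
$$
\end{lemma}

\begin{proof}
The sum $\sum_u\chi(u-n)\chi(u-n')$ equals $q-1$ for $n=n'$ and $-1$ otherwise. Hence
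$$
\sum_u\Bigl|\sum_n\beta(n)\chi(u-n)\Bigr|^2=q\sum_n|\beta(n)|^2-\Bigl|\sum_n\beta(n)\Bigr|^2,
$$
and we apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{moment}
Let $U,V\subset k$ be subsets with $\#U>96\sqrt q$ and $\#V\ge q^{1/4}$. Then $\chi(u-n)$ takes both values $1$ and $-1$ for $u\in U$ and $n\in V$.
\end{lemma}

\begin{proof}
Put $v=\#V\ge2$. If one of the values is not taken, then $\bigl|\sum_{n\in V}\chi(u-n)\bigr|\ge v-1\ge v/2$ for all $u\in U$. At most $3v^2$ quadruples $(n_1,\dots,n_4)\in V^4$ give a square polynomial $\prod(x-n_i)$. For any other quadruple the Weil bound gives $\bigl|\sum_{u\in k}\chi\bigl(\prod(u-n_i)\bigr)\bigr|\le3\sqrt q$. Therefore
$$
\#U\cdot\frac{v^4}{16}\le\sum_{u\in k}\Bigl(\sum_{n\in V}\chi(u-n)\Bigr)^4\le3v^2q+3v^4\sqrt q\le6v^4\sqrt q.
$$
This contradicts the assumption on $U$.
\end{proof}

\subsection{}
For a discriminant $d<-4$, not necessarily fundamental, put $L(d)=\sum_{n\ge1}\left(\frac dn\right)n^{-1}$. We use the class number formula and Siegel's bound (see \cite{Da}):
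\begin{equation}\label{class}
h(d)=\frac{\sqrt{|d|}}{\pi}L(d),\qquad h(d)\gg_\eps|d|^{1/2-\eps}.
\end{equation}
An isogeny class of average size is too small for Lemma \ref{moment}. We make it larger by forcing many small primes to split; for this way of producing large isogeny classes compare \cite{McK}.

\begin{proposition}\label{large}
For any $c,L_0>0$ the following holds for all sufficiently large $q$. Let $I\subset(-2\sqrt q,2\sqrt q)$ be an interval of length at least $c\sqrt q$, let $r$ be a good integer, and let $\rho\in\Z$. Then there exists an integer $b\in I$ such that
$$
b\equiv r\!\!\pmod{48},\qquad b\not\equiv0,\rho\!\!\pmod p,\qquad L(d(b))\ge L_0.
$$
\end{proposition}

\begin{proof}
Fix $y$ such that the product $\Pi=\prod_{5\le\ell\le y}(1-1/\ell)^{-1}$ over primes $\ell$ is at least $4L_0$. All the estimates below depend only on $c$ and $y$. Let $S$ consist of the primes $5\le\ell\le y$, and also of $p$ if $p\le(\log q)^2$.

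For each $\ell\in S$ choose a residue $b_\ell$ such that $b_\ell^2-4q$ is a non-zero square modulo $\ell$. For $\ell\ne p$ one can take $b_\ell=x+q/x$, where $x\in\F_\ell^\times$ and $x^2\ne q$. For $\ell=p$ we take any $b_p\ne0,\rho$. Put $R=48\prod_{\ell\in S}\ell$, so that $R\ll(\log q)^2$. Let $\mathcal B$ be the set of integers $b\in I$ congruent to $r$ modulo $48$ and to $b_\ell$ modulo each $\ell\in S$. It is an arithmetic progression with difference $R$, and $\#\mathcal B\gg\sqrt q/(\log q)^2$.

The product of the Euler factors of $L(d)$ at $2$ and $3$ is at least $1/2$. Hence for $b\in\mathcal B$ one has
$$
L(d(b))\ge\frac\Pi2L^*(b),\qquad\text{where }L^*(b)=\sum_{(n,R)=1}\Bigl(\frac{b^2-4q}n\Bigr)\frac1n>0.
$$
The coefficients of this series form a non-principal character modulo $R|d(b)|$. Thus $L^*(b)\ll\log q$. By the P\'olya--Vinogradov inequality the sum of the terms with $n>q^{2/3}$ is $o(1)$.

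Fix $n$ prime to $R$, and let $n_0$ be the product of its distinct prime divisors. The function $b\mapsto\left(\frac{b^2-4q}n\right)$ on $\Z$ has period $n_0$; denote its mean value by $\mu(n)$. This function is a product of functions modulo the primes $\ell\mid n_0$. If $\ell\ne p$ occurs in $n$ with odd exponent, then the corresponding factor has mean $-1/\ell$, and by the Weil bound its sums against non-trivial additive characters have absolute value at most $2\sqrt\ell$ (see \cite[Chapter 11]{IK}). In all other cases the factor equals $1$ outside at most two residues, where it vanishes. Then its mean lies in $[0,1]$, and the same bound holds. So the complete sum modulo $n_0$ with frequency $j$ has absolute value at most $2^{\omega(n_0)}\sqrt{n_0\gcd(j,n_0)}$, where $\omega$ is the number of prime divisors. Completing the sum over $\mathcal B$ (see \cite[Section 12.2]{IK}), we get
$$
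\Bigl|\sum_{b\in\mathcal B}\Bigl(\frac{b^2-4q}n\Bigr)-\mu(n)\,\#\mathcal B\Bigr|
\ll\sum_{1\le j\le n_0}\frac{2^{\omega(n_0)}\sqrt{n_0\gcd(j,n_0)}}{j}\ll n^{3/5}.
$$

The function $\mu$ is multiplicative. Our description of its values shows that $\sum_{(n,R)=1}|\mu(n)|n^{-3/4}$ is bounded by an absolute constant, and that
$$
\sum_{(n,R)=1}\frac{\mu(n)}n\ge\prod_{\ell\ge5}\Bigl(1-\frac1{\ell^2-1}\Bigr)>\frac34.
$$
Since $\sum_{n\le q^{2/3}}n^{-2/5}\ll q^{2/5}=o(\#\mathcal B)$, we conclude that
$$
\sum_{b\in\mathcal B}L^*(b)\ge\Bigl(\frac34-o(1)\Bigr)\#\mathcal B.
$$

If $p\in S$, then no element of $\mathcal B$ is congruent to $0$ or $\rho$ modulo $p$. Otherwise $p>(\log q)^2$, and there are at most $2(\#\mathcal B/p+1)$ such elements. They contribute $o(\#\mathcal B)$ to the sum. Hence for large $q$ one of the remaining elements satisfies $L^*(b)\ge1/2$, and then $L(d(b))\ge L_0$.
\end{proof}

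\section{Choice of the sign}

In this section we may assume that $\eps$ is small, and that $q$ is large in terms of $\eps$. Note that each fibre of $\varphi$ consists of at most two elements.

\begin{proof}[Proof of Theorem \ref{MAIN}(2)]
For the first assertion put $\lambda=3$, and for the second put $\lambda=-1$. Let $w=|\lambda|+2$, so that $|a|\le(2w-\eps)\sqrt q$. We show that both $a$ and $-a$ lie in $T_q$. Thus we may assume that $a$ is good.

Let $I$ be the interval of radius $\eps\sqrt q/15$ with centre $a/5$ if $\lambda=3$, and with centre $-a/3$ if $\lambda=-1$. By Lemma \ref{decomp} and Proposition \ref{large} there exists a $\lambda$-decomposition $(a_1,a_2)$ of $a$ with
$$
a_1\in I,\qquad L(d(a_1))\ge97\pi\sqrt{20/\eps}.
$$
Then $|a_2-a/w|\le\eps\sqrt q/10$. Hence $|a_i|\le(2-\eps/10)\sqrt q$ and $|d(a_i)|\ge\eps q/20$ for $i=1,2$. By Proposition \ref{many} and \eqref{class} we have
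$$
\#U(a_1)\ge97\sqrt q,\qquad\#\varphi(M(a_2))\ge q^{1/4}.
$$
It remains to apply Lemma \ref{moment} and Corollary \ref{sign}.
\end{proof}

Near the ends of the interval \eqref{weil} the isogeny classes are smaller, and we use many of them at once. Let $q^{1/6}\le D\le10\sqrt q$, and let $r$ be a good integer. Denote by $J_1$ the set of integers $b$ such that
$$
b\equiv r\!\!\pmod8,\qquad p\nmid b,\qquad2\sqrt q-D\le|b|\le2\sqrt q-D/10.
$$
Let $J_2\subset J_1$ be the subset where $b\equiv\pm(q+1)\pmod3$. For $b\in J_1$ one has $|d(b)|\ge D\sqrt q/20$. By Proposition \ref{many} and \eqref{class} we can choose subsets $U'(b)\subset U(b)$ for $b\in J_1$, and $M'(b)\subset M(b)$ for $b\in J_2$, each consisting of exactly
$$
H=\lceil D^{1/2}q^{1/4-\eps}\rceil
$$
elements. The sets $U'(b)$ are pairwise disjoint, and so are the sets $M'(b)$.

\begin{proof}[Proof of Theorem \ref{MAIN}(3)]
Fix $D$, $r$ and a sign $\eta=\pm1$. Let $\mathcal E$ be the set of admissible integers $a$ such that
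$$
a\equiv5r\!\!\pmod8,\qquad D\le10\sqrt q-|a|\le2D,\qquad\eta a\notin T_q.
$$
Consider the sum
$$
\Sigma=\sum_{\substack{a_1\in J_1,\ a_2\in J_2\\3a_1+2a_2\in\mathcal E}}\ \sum_{u\in U'(a_1)}\ \sum_{m\in M'(a_2)}\chi\bigl(u-\varphi(m)\bigr).
$$
By Corollary \ref{sign} no term is equal to $\eta$. For a fixed pair $(a_1,a_2)$ at most $H$ terms vanish. By Lemma \ref{decomp} each $a\in\mathcal E$ has $\gg D$ different $3$-decompositions with $|a_1-a/5|\le D/15$, and they all lie in $J_1\times J_2$. Therefore
$$
|\Sigma|\gg\#\mathcal E\cdot DH^2.
$$

On the other hand, put $\mathbf e(x)=\exp(2\pi ix)$. Then $\Sigma=\int_0^1\Phi(x)\Psi(x)\,dx$, where $\Phi(x)=\sum_{a\in\mathcal E}\mathbf e(-ax)$ and
$$
\Psi(x)=\sum_{\substack{a_1\in J_1\\u\in U'(a_1)}}\ \sum_{\substack{a_2\in J_2\\m\in M'(a_2)}}\mathbf e(3a_1x)\,\mathbf e(2a_2x)\,\chi\bigl(u-\varphi(m)\bigr).
$$
Since $\#J_1\ll D$, Lemma \ref{bilinear} gives $|\Psi(x)|\ll\sqrt q\,DH$. By the Parseval identity $\int_0^1|\Phi(x)|\,dx\le\sqrt{\#\mathcal E}$. Comparing the two estimates for $\Sigma$, we obtain
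$$
\#\mathcal E\ll\frac q{H^2}\le\frac{q^{1/2+2\eps}}D.
$$

Every admissible integer can be written as $\eta a$ with $a$ good and admissible. We sum the last bound over $\eta$, over the good classes $r$ modulo $8$, and over the values $D=2^iq^{1/4}\le10\sqrt q$ with $i\ge0$. This accounts for all admissible integers except the $O(q^{1/4})$ with $10\sqrt q-|a|<q^{1/4}$. The total is $O(q^{1/4+2\eps})$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}(4)]
Take $D=q^{1/6+\eps}$ and any good $r$. The set $J_2$ has $\gg D$ positive elements $b$. Let $U$ and $M$ be the unions of the corresponding sets $U'(b)$ and $M'(b)$. Then both $U$ and $\varphi(M)$ have $\gg DH\ge q^{1/2+\eps/2}$ elements. By Lemma \ref{moment} the function $\chi(u-\varphi(m))$ takes both values $1$ and $-1$ on $U\times M$. For positive $a_1,a_2\in J_2$ one has $3a_1+2a_2\ge10\sqrt q-5D$. By Corollary \ref{sign} we get
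$$
\max T_q\ge10\sqrt q-5D,\qquad\min T_q\le-10\sqrt q+5D.
$$
Together with \eqref{weil} this proves the assertion.
\end{proof}

\begin{thebibliography}{HLP}

\bibitem[BFL]{BFL}
B.~Banwait, F.~Fit\'e, D.~Loughran, \emph{Del Pezzo surfaces over finite fields and their Frobenius traces}, Math. Proc. Cambridge Philos. Soc. \textbf{167} (2019), 35--60.

\bibitem[BSD]{BSD}
E.~Bombieri, H.\,P.\,F.~Swinnerton-Dyer, \emph{On the local zeta function of a cubic threefold}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{21} (1967), 1--29.

\bibitem[Ca]{Ca}
L.~Carlitz, \emph{The number of points on certain cubic surfaces over a finite field}, Boll. Un. Mat. Ital. (3) \textbf{12} (1957), 19--21.

\bibitem[Co]{Cox}
D.\,A.~Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, 1989.

\bibitem[Da]{Da}
H.~Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer, 2000.

\bibitem[DE]{DE}
H.~Davenport, P.~Erd\H{o}s, \emph{The distribution of quadratic and higher residues}, Publ. Math. Debrecen \textbf{2} (1952), 252--265.

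\bibitem[DLR]{DLR}
O.~Debarre, A.~Laface, X.~Roulleau, \emph{Lines on cubic hypersurfaces over finite fields}, in: Geometry over nonclosed fields, Springer, 2017; arXiv:1510.05803.

\bibitem[De]{Deu}
M.~Deuring, \emph{Die Typen der Multiplikatorenringe elliptischer Funktionenk\"orper}, Abh. Math. Sem. Hansischen Univ. \textbf{14} (1941), 197--272.

\bibitem[vGY]{vGY}
B.~van Geemen, T.~Yamauchi, \emph{On intermediate Jacobians of cubic threefolds admitting an automorphism of order five}, Pure Appl. Math. Q. \textbf{12} (2016), 141--164.

\bibitem[Ha]{Ha}
M.~Hartlieb, \emph{Special subvarieties in the locus of intermediate Jacobians of cubic threefolds}, arXiv preprint, 2023.

\bibitem[HLP]{HLP}
E.\,W.~Howe, F.~Lepr\'evost, B.~Poonen, \emph{Large torsion subgroups of split Jacobians of curves of genus two or three}, Forum Math. \textbf{12} (2000), 315--364.

\bibitem[IK]{IK}
H.~Iwaniec, E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

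\bibitem[KS]{KS}
N.\,M.~Katz, P.~Sarnak, \emph{Random matrices, Frobenius eigenvalues, and monodromy}, Amer. Math. Soc., 1999.

\bibitem[La]{La}
K.~Lauter, \emph{The maximum or minimum number of rational points on genus three curves over finite fields}, with an appendix by J.-P.~Serre, Compositio Math. \textbf{134} (2002), 87--111.

\bibitem[LT]{LT}
D.~Loughran, A.~Trepalin, \emph{Inverse Galois problem for del Pezzo surfaces over finite fields}, Math. Res. Lett. \textbf{27} (2020), 845--853.

\bibitem[McK]{McK}
J.~McKee, \emph{Subtleties in the distribution of the numbers of points on elliptic curves over a finite prime field}, J. London Math. Soc. (2) \textbf{59} (1999), 448--460.

\bibitem[Ro]{Ro}
X.~Roulleau, \emph{Genus $2$ curve configurations on Fano surfaces}, Comment. Math. Univ. St. Pauli \textbf{59} (2010), 51--64.

\bibitem[RT]{RT}
S.~Rybakov, A.~Trepalin, \emph{Minimal cubic surfaces over finite fields}, Sb. Math. \textbf{208} (2017), 1399--1419.

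\bibitem[Se]{Se}
J.-P.~Serre, \emph{Lectures on $N_X(p)$}, CRC Press, 2012.

\bibitem[SD]{SD}
H.\,P.\,F.~Swinnerton-Dyer, \emph{Cubic surfaces over finite fields}, Math. Proc. Cambridge Philos. Soc. \textbf{149} (2010), 385--388.

\bibitem[Wa]{Wa}
W.\,C.~Waterhouse, \emph{Abelian varieties over finite fields}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 521--560.

\end{thebibliography}

\end{document}
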